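\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\V}{\mathbf V}
\newcommand{\sT}{\mathsf T}
\newcommand{\f}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Multilinear Polynomial Ergodic Averages Along Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise ergodic theorem for multiple polynomial averages over short intervals. For any number of commuting transformations and polynomials of distinct degrees, there is $c_0<1$ such that the averages over $(N_k,N_k+H_k]$, with $N_k^{c_0}\le H_k\le N_k$, satisfy $\rho$-variational estimates for every $\rho>2$ under a bounded overlap condition. For regular lengths $H_k=H(N_k)$ and disjoint intervals, we determine exactly which starting times give almost-everywhere convergence. For $H=\lfloor N^c\rfloor$ with $c>c_0$ they are the finite unions of doubly lacunary sequences. This answers, in that range, a question of Fragkos, Mousavi and Stokolosa. We also prove a multilinear Weyl inequality in short intervals.
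\end{abstract}

\maketitle

\section{Introduction}

The pointwise ergodic theorems of Birkhoff \cite{Bir} and Bourgain \cite{Bou89} concern one function, averaged over an initial segment of the integers. For several functions, Bourgain treated two linear iterates \cite{Bou90}, and Krause, Mirek and Tao treated the pair $(n,P(n))$ \cite{KMT}. Kosz, Mirek, Peluse, Wan and Wright then proved convergence for any number of commuting transformations and polynomials of distinct degrees \cite{KMPWW}; see \cite{MWW} for prime times. In all these results the time runs over an interval whose length is comparable to its right endpoint. This paper deals with much shorter intervals.

Let $T_1,\dots,T_m$, $m\ge2$, be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$. Fix a family $\PP=(P_1,\dots,P_m)$ in $\Z[t]$ with degrees $1\le d_1<\dots<d_m=d$. For an interval $I$ and $\f=(f_1,\dots,f_m)$, put
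\[
A_I\f(x):=\EE_{n\in I}\,f_1(T_1^{P_1(n)}x)\cdots f_m(T_m^{P_m(n)}x).
\]

Norm convergence does not depend on the position of $I$. For bounded functions, Chu, Frantzikinakis and Host showed that $A_I\f$ has a limit in $L^2$ as $|I|\to\infty$ \cite{CFH}. When the $T_i$ are totally ergodic, the limit is the product of the integrals \cite{FK}.

Pointwise convergence does depend on the position. For one function and a linear iterate it is governed by the cone condition of Nagel and Stein \cite{NS} and of Bellow, Jones and Rosenblatt \cite{BJR}. Fragkos, Mousavi and Stokolosa \cite{FMS} recently treated one function and one polynomial of degree $d$. They proved variational estimates on the intervals $(N,N+N^c]$, for $c>(d-1)/d$ and $N=\lambda^{\lambda^k}$, and they asked for bilinear and multilinear analogues. Our first result gives these analogues for every $m$ and for general lengths.

\begin{theorem}\label{t:main}
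There are $c_0\in(0,1)$ and $\kappa\ge1$, depending only on $\PP$, with the following property. Let $N_1<N_2<\cdots$ and $N_k^{c_0}\le H_k\le N_k$ be positive integers. Put $I_k=(N_k,N_k+H_k]$ and $D_k=2N_k/H_k$, and suppose that
\begin{equation}\label{e:overlap}
W:=\sup_{y>0}\#\{k: N_kD_k^{-\kappa}\le y\le N_k\}<\infty .
\end{equation}
Then, for $\rho>2$ and $1<p_1,\dots,p_m<\infty$ with $\frac1p:=\sum_i\frac1{p_i}<1$,
\begin{equation}\label{e:main}
\big\|\mathcal V^\rho(A_{I_k}\f:k\in\N)\big\|_{L^p(X)}\lesssim\prod_{i=1}^m\|f_i\|_{L^{p_i}(X)} .
\end{equation}
The constant depends only on $\PP$, $W$, $\rho$ and the $p_i$. In particular, $A_{I_k}\f$ converges almost everywhere.
\end{theorem}

Condition \eqref{e:overlap} holds for $N_k=\lambda^{\lambda^k}$, $\lambda\ge2$, and $H_k=\lfloor N_k^c\rfloor$ with $c_0<c<1$. It also holds for every lacunary sequence when $H_k=N_k$. In that case \eqref{e:main} is the variational estimate of \cite{KMPWW} for truncated averages, apart from their endpoint $p=1$.

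For regular lengths the condition cannot be weakened. Call $H\colon\N\to\N$ \emph{regular} if $N^{c_0}\le H(N)\le N$ for large $N$, and if $D(N):=2N/H(N)$ satisfies
\[
D(N')\simeq D(N)\quad(N\le N'\le 2N),\qquad \log D(N')\simeq\log D(N)\quad(N\le N'\le N^2).
\]

\begin{theorem}\label{t:iff}
Let $H$ be regular, let $N_1<N_2<\cdots$, and suppose that the intervals $I_k=(N_k,N_k+H(N_k)]$ are disjoint. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_N\#\{k:N\le N_k\le ND(N)\}<\infty$.
\item[(b)] The estimates \eqref{e:main} hold on every system.
\item[(c)] On every system, $A_{I_k}\f$ converges almost everywhere for all bounded $f_1,\dots,f_m$.
\end{enumerate}
\end{theorem}

For $H=\lfloor N^c\rfloor$ with $c_0<c<1$, condition (a) says that $(\log N_k)$ is a finite union of lacunary sequences. For $H\simeq N/\log N$, the starting times $k!$ are good and the starting times $2^k$ are not.

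The proof rests on a short-interval form of the multilinear Weyl inequality of \cite{KMPWW}. We state it on $\Z^m$, with the $T_i$ the coordinate shifts. Put
\[
\MM(R,w):=\{\xi\in\TT:|\xi-a/q|\le w\text{ for some }a\in\Z,\ 1\le q\le R\}.
\]
We say that $f_j$ \emph{avoids} a set $\MM\subseteq\TT$ if its Fourier transform in the variable $x_j$ vanishes on $\MM$, for every value of the other variables.

\begin{theorem}\label{t:weyl}
There are $\sigma,\gamma\in(0,1)$ and $\kappa\ge1$, depending only on $\PP$, with the following property. Let $I=(N,N+H]$ with $H\le N$ and $D:=2N/H\le N^\sigma$, and let $1\le R\le N^\sigma$. If some $f_j$ avoids $\MM(R,RD^\kappa N^{-d_j})$, then
\[
\|A_I\f\|_{\ell^2(\Z^m)}\lesssim_{\PP} R^{-\gamma}\prod_{i=1}^m\|f_i\|_{\ell^{2m}(\Z^m)} .
\]
\end{theorem}

The shortness of $I$ widens the arcs, but it affects neither the denominators nor the decay. This is essential, since our sums over denominators must converge uniformly in $D$.

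Our results have clear limits. The exponent $c_0$ comes from the saving in the Weyl inequality of \cite{KMPWW}. It is close to $1$, and we do not compute it. Some restriction is unavoidable in Theorem \ref{t:weyl}: Remark \ref{r:resonance} shows that for $(n,n^2)$ no such inequality holds when $H\le\frac12\sqrt N$. We do not know whether almost-everywhere convergence persists for all $c>0$. We also do not treat polynomials of equal degree.

We now outline the proofs. Applying the Weyl inequality of \cite{KMPWW} with the weight $\ind_I$ loses a factor $D$, so it only handles denominators larger than a power of $D$. On the remaining arcs we freeze the real variable. The average becomes a mean, over $t\in I$, of one long average of \emph{fixed} length applied to modified functions. This gives Theorem \ref{t:weyl}.

For Theorem \ref{t:main} we choose the frozen points $t_k\in I_k$ independently. Condition \eqref{e:overlap} then gives each sequence of modified functions bounded variation, by a Calder\'on--Zygmund argument like the one in \cite{FMS}. The main difficulty is that the decay in the denominator must survive a supremum over all $k$, while the relevant values of $k$ change from one line in $\Z^m$ to the next. Lemma \ref{l:gain} selects a few indices on each line, glues the selected functions together, and applies the Weyl inequality to the result.

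This selection is in the tradition of Bourgain's metric entropy argument \cite{Bou89}. The separation of arithmetic from real frequencies, and the use of an improving inequality to control a supremum, come from \cite{KMT,KMPWW}. The necessity in Theorem \ref{t:iff} uses the method of \cite{dJR,BJR}; for a related divergence theorem see \cite[Theorem 3]{FMS}.

Section 2 contains the notation and the results we quote. Sections 3, 4 and 5 prove Theorems \ref{t:weyl}, \ref{t:main} and \ref{t:iff}, respectively.

\section{Notation}

\subsection{General conventions}
We write $[N]=\{1,\dots,N\}$, $e(x)=e^{2\pi ix}$ and $\langle x\rangle=\max\{1,|x|\}$. The symbol $\EE$ denotes an average over a finite set. Implicit constants may depend on $\PP$, $W$, the exponents, and an arbitrarily small $\eps>0$.

By Calder\'on's transference principle (see \cite[Proposition 3.2]{KMT} and \cite[Section 1]{KMPWW}), it suffices to prove \eqref{e:main} for
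\[
A_I\f(x)=\EE_{n\in I}\prod_{i=1}^mf_i(x+P_i(n)\mathbf e_i),\qquad x\in\Z^m .
\]
In Sections 2--4 all functions $f_i$ are rapidly decreasing on $\Z^m$. A tuple $\mathbf p=(p_1,\dots,p_m)$ as in Theorem \ref{t:main} is called \emph{admissible}, and $\|\f\|_{\mathbf p}:=\prod_i\|f_i\|_{p_i}$. The \emph{base tuple} is $(2m,\dots,2m)$. It has $p=2$, and we write $\|\f\|_*$ for the corresponding product.

\subsection{Fourier transforms}
On $\Z$ we use $\widehat f(\xi)=\sum_nf(n)e(-n\xi)$. Fix a smooth even $\eta$ with $\ind_{[-1/4,1/4]}\le\eta\le\ind_{(-1/2,1/2)}$. Put $\eta_L(\beta)=\eta(L\beta)$, and let $\varphi_L$ be the inverse Fourier transform of $\eta_L$ on $\R$.

A kernel $\mathsf k\in\ell^1(\Z^m)$ defines the \emph{multilinear convolution operator}
\[
\mathsf K\f(x)=\sum_{u\in\Z^m}\mathsf k(u)\prod_if_i(x+u_i\mathbf e_i),
\]
with symbol $\sum_u\mathsf k(u)e(u\cdot\xi)$. We write $\|\cdot\|_A:=\|\mathsf k\|_1$ for both the operator and its symbol. This is the norm of the Wiener algebra. The symbol of $A_I$ is $\mathbf m_I(\xi)=\EE_{n\in I}e(\xi\cdot\PP(n))$. For $L\ge1$ and $u\in\Z$,
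\begin{equation}\label{e:wiener}
\|\eta_L\|_A\lesssim1,\qquad \|(e(u\beta)-1)\eta_L(\beta)\|_A\lesssim|u|/L .
\end{equation}

\subsection{Variational seminorms}
Put
\[
\mathcal V^\rho(a_k)=\sup_{k_0<\dots<k_J}\Big(\sum_{j<J}|a_{k_{j+1}}-a_{k_j}|^\rho\Big)^{1/\rho},\qquad
\V^\rho(a_k)=\sup_k|a_k|+\mathcal V^\rho(a_k).
\]
The norm $\V^\rho$ is submultiplicative. By the inequalities of Minkowski and H\"older, any sequence of tuples $\mathbf v_k=(v_{1,k},\dots,v_{m,k})$ therefore satisfies
\begin{equation}\label{e:algebra}
\|\V^\rho(\mathsf K\mathbf v_k)\|_p\le\|\mathsf K\|_A\prod_i\|\V^\rho(v_{i,k})\|_{p_i}.
\end{equation}

\subsection{Ionescu--Wainger projections}
For $l\ge0$, let $\Sigma_{\le l}\subset\mathbb Q/\Z$ be the set of fractions with denominator at most $2^l$. It has at most $4^l$ elements, and they are $4^{-l}$-separated. Put $\Sigma_{\le-1}=\varnothing$ and $\Sigma_l=\Sigma_{\le l}\setminus\Sigma_{\le l-1}$. Let $\sT_i[\mathfrak n;\Sigma]$ be the operator that acts in the variable $x_i$ with multiplier $\sum_{\theta\in\Sigma}\mathfrak n(\xi-\theta)$.

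We use the Ionescu--Wainger theorem \cite{IW} for canonical fractions \cite[Theorem 3.3]{KMPWW}, \cite{KMSZ}. Let $1<p<\infty$, and choose $r\in\N$ with $(2r)'\le p\le2r$. There is $C_p$ such that, for $\Sigma\in\{\Sigma_{\le l},\Sigma_l\}$ and $\mathfrak n$ supported in $|\beta|\le2^{-C_p(l+1)}$,
\begin{equation}\label{e:IW}
\|\sT_i[\mathfrak n;\Sigma]f\|_p\lesssim2^{\eps l}\|\mathfrak n\|_{M^{2r}}\|f\|_p .
\end{equation}
Here $\|\mathfrak n\|_{M^{2r}}$ is the multiplier norm on $L^{2r}(\R)$. The seminorm version (\cite[Theorem 3.32]{KMPWW}, \cite[Theorem 5.2]{KMSZ}), together with the L\'epingle and Littlewood--Paley inequalities on $\R$, gives for $\rho>2$
\begin{equation}\label{e:IWvar}
\big\|\V^\rho\big(\sT_i[\eta_{2^n};\Sigma]f:n\ge C_p(l+1)\big)\big\|_p\lesssim2^{\eps l}\|f\|_p .
\end{equation}

\subsection{Two estimates for long averages}
The first is the multilinear Weyl inequality \cite[Theorem 6.1]{KMPWW}. There is $\gamma_0\in(0,1)$ such that, if $1\le R\le N$ and some $f_j$ avoids $\MM(R,RN^{-d_j})$, then
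\begin{equation}\label{e:longweyl}
\|A_{[N]}\f\|_2\lesssim R^{-\gamma_0}\|\f\|_* .
\end{equation}
The second is the linear improving inequality \cite{HKLMY}. There is $s\in(2,\infty)$ such that, for every $i$ and every $g\in\ell^2(\Z)$,
\begin{equation}\label{e:improve}
\big\|\EE_{n\in[M]}\,g(\cdot+P_i(n))\big\|_{\ell^s(\Z)}\lesssim M^{-d_i(\frac12-\frac1s)}\|g\|_{\ell^2(\Z)} .
\end{equation}

\section{Minor arc bounds in short intervals}

We begin with the major arc approximation, measured in the Wiener algebra. If $\theta\in(\mathbb Q/\Z)^m$ has common denominator $q$, put $G(\theta)=\EE_{r\in[q]}e(\theta\cdot\PP(r))$.

\begin{lemma}\label{l:major}
Let $I\subseteq[2N]$ be an interval of integers, and let $L_1,\dots,L_m\ge1$. Then
\[
\Big\|\Big(\mathbf m_I(\theta+\beta)-G(\theta)\,\EE_{t\in I}e(\beta\cdot\PP(t))\Big)\prod_i\eta_{L_i}(\beta_i)\Big\|_A
\lesssim q\Big(\frac1{|I|}+\max_i\frac{N^{d_i-1}}{L_i}\Big).
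\]
\end{lemma}

\begin{proof}
The function in question is $\EE_{n\in I}w(n)F_n$, where
\[
w(n)=e(\theta\cdot\PP(n))-G(\theta),\qquad F_n(\beta)=\prod_ie(\beta_iP_i(n))\eta_{L_i}(\beta_i).
\]
The sequence $w$ is $q$-periodic with mean zero, so its partial sums are $O(q)$. By \eqref{e:wiener}, $\|F_n\|_A\lesssim1$ and $\|F_{n+1}-F_n\|_A\lesssim\max_iN^{d_i-1}/L_i$. Now sum by parts.
\end{proof}

For $l\ge0$ put
\[
M_l:=2^{4m(l+1)},\qquad B_l:=A_{[M_l]}.
\]
The next proposition expresses a short average through $B_l$, which does not depend on the interval.

\begin{proposition}\label{p:freeze}
For each $l\ge0$ there is a multilinear convolution operator $\mathcal E_l$, with $\|\mathcal E_l\|_A\lesssim2^{-l}$, for which the following holds. Let $I\subseteq[2N]$ be an interval, let $\Sigma^i\subseteq\Sigma_{\le l}$, and let $L_i\ge2M_l^{d+1}$. Let $\mathfrak n_i$ be smooth and supported in $|\beta|\le1/(2L_i)$, with $\|\mathfrak n_i\|_A\lesssim1$. Put
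\[
u_i=\sT_i[\mathfrak n_i;\Sigma^i]f_i,\qquad v_i^t=\sT_i[e(P_i(t)\beta)\mathfrak n_i(\beta);\Sigma^i]f_i .
\]
Then
\begin{equation}\label{e:freeze}
A_I\mathbf u=\EE_{t\in I}(B_l+\mathcal E_l)\mathbf v^t+\mathcal R\f,\qquad
\|\mathcal R\|_A\lesssim2^{3ml}\Big(\frac1{|I|}+\max_i\frac{N^{d_i-1}}{L_i}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $L_0=M_l^{d+1}$, and let $\mathcal E_l$ have symbol
\[
\sum_{\theta\in(\Sigma_{\le l})^m}\big(G(\theta)-\mathbf m_{[M_l]}(\xi)\big)\prod_i\eta_{L_0}(\xi_i-\theta_i).
\]
There are at most $4^{ml}$ terms, each with $q\le2^{ml}$. Lemma \ref{l:major} for the interval $[M_l]$, together with \eqref{e:wiener}, bounds the norm of each term by $O(q/M_l)$. Hence $\|\mathcal E_l\|_A\lesssim2^{-l}$.

The terms have disjoint supports. So the symbol of $B_l+\mathcal E_l$ equals $G(\theta)$ on the support of $\prod_i\mathfrak n_i(\xi_i-\theta_i)$. Writing $\beta=\xi-\theta$, we see that $\mathcal R$ has symbol
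\[
\sum_{\theta\in\Sigma^1\times\dots\times\Sigma^m}\Big(\mathbf m_I(\theta+\beta)-G(\theta)\,\EE_{t\in I}e(\beta\cdot\PP(t))\Big)\prod_i\mathfrak n_i(\beta_i).
\]
Since $\mathfrak n_i=\mathfrak n_i\eta_{L_i/2}$, Lemma \ref{l:major} gives the stated bound.
\end{proof}

We record one consequence of the separation of $\Sigma_{\le l}$. In the setting of Proposition \ref{p:freeze},
\begin{equation}\label{e:avoid}
\text{if $l\ge1$ and $\Sigma^j=\Sigma_l$, then $v_j^t$ avoids $\MM(2^{l-1},2^lM_l^{-d_j})$.}
\end{equation}
This holds because $(1+2^l)/M_l<4^{-l}$.

Next we prove a version of Theorem \ref{t:weyl} that loses a factor $D$.

\begin{lemma}\label{l:lossy}
Let $I=(N,N+H]$ with $H\le N$, let $D=2N/H$, and let $1\le S\le N$. If $f_j$ avoids $\MM(S,SN^{-d_j})$, then $\|A_I\f\|_2\lesssim DS^{-\gamma_0/2}\|\f\|_*$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $\mathcal J$ be the real interval with endpoints $P_j(N)$ and $P_j(N+H)$, and put $\phi=\ind_{\mathcal J}*\varphi_\Lambda$ with $\Lambda=N^{d_j}/S$. Then $\widehat\phi$ is supported in $|\beta|\le SN^{-d_j}/2$, and $\|\widehat\phi\|_1\lesssim\log(2+S)$.

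For $n\in[2N]$ and $n_0\in\{N,N+H\}$ we have $|P_j(n)-P_j(n_0)|\gtrsim N^{d_j-1}|n-n_0|$. Hence
\[
\sum_{n\in[2N]}|\phi(P_j(n))-\ind_I(n)|\lesssim\sum_{h\in\Z}\langle Sh/N\rangle^{-2}\lesssim N/S .
\]
Up to an error of norm $O(DS^{-1}\|\f\|_*)$, it follows that $A_I\f(x)$ equals
\[
D\int\widehat\phi(\beta)e(-\beta x_j)A_{[2N]}(f_1,\dots,f_j^\beta,\dots,f_m)(x)\,d\beta,
\]
where $f_j^\beta(x)=e(\beta x_j)f_j(x)$. Each $f_j^\beta$ occurring here avoids $\MM(S,S(2N)^{-d_j})$, so \eqref{e:longweyl} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Take $\gamma=\gamma_0/4$ and $\kappa=1/\gamma$. We may assume that $N$ is large. Put
\[
S=\tfrac12RD^\kappa,\qquad l^*=\lceil\log_2S\rceil,\qquad L_i=\frac{N^{d_i}}{4S},\qquad \Pi_i=\sT_i[\eta_{L_i};\Sigma_{\le l^*}].
\]
We have $S\le N^{\sigma(1+\kappa)}$. Choose $\sigma\le1/(8\kappa)$ so small that $S^{3m+2}\le N$ and that \eqref{e:IW} on $\ell^{2m}$ and Proposition \ref{p:freeze} apply with these $L_i$ for all $l\le l^*$.

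The function $(1-\Pi_i)f_i$ avoids $\MM(S,SN^{-d_i})$. Replacing the $f_i$ by $\Pi_if_i$ one at a time, we obtain from Lemma \ref{l:lossy} and \eqref{e:IW}
\[
\|A_I\f-A_I(\Pi_1f_1,\dots,\Pi_mf_m)\|_2\lesssim DS^{-\gamma}\|\f\|_*\lesssim R^{-\gamma}\|\f\|_* .
\]

Now split $\Pi_i=\sum_{l_i\le l^*}\sT_i[\eta_{L_i};\Sigma_{l_i}]$. By the hypothesis on $f_j$, the terms with $2^{l_j}\le R$ vanish. Consider a remaining term, and put $l=\max_il_i$, so that $2^l>R$.

We apply \eqref{e:freeze} to this term. By \eqref{e:IW}, $\|\mathbf v^t\|_*\lesssim2^{\eps l}\|\f\|_*$ uniformly in $t$. By \eqref{e:avoid}, applied in a slot with $l_i=l$, and by \eqref{e:longweyl},
\[
\|B_l\mathbf v^t\|_2\lesssim2^{-\gamma_0l}\|\mathbf v^t\|_* .
\]
Also $\|\mathcal E_l\|_A\lesssim2^{-l}$ and $\|\mathcal R\|_A\lesssim2^{3ml}S/N\lesssim2^{-l}$. The term therefore has norm $O(2^{-\gamma_0l/2}\|\f\|_*)$. There are at most $(l+1)^m$ terms for each $l$, and summing over $2^l>R$ proves the theorem.
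\end{proof}

\begin{remark}\label{r:resonance}
Let $\PP=(n,n^2)$, $H\le\frac12\sqrt N$ and $\omega=\sqrt2$. Write an integer $y$ as $2Nu(y)+v(y)$ with $-N\le v(y)<N$. Let $\psi$ be smooth, supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$. Put
\begin{align*}
f_1(x)&=e\big(-\tfrac\omega2(x_1-N-u(x_2+N^2))^2\big),\\
f_2(x)&=\psi(v(x_2)/N)\,e\big(\omega v(x_2)-\tfrac\omega2(x_1-u(x_2))^2\big).
\end{align*}
Suppose that $v=v(x_2+N^2)$ satisfies $|v|\le N/2$, and let $w=x_1-u(x_2+N^2)$. The term $n=N+h$ of $A_I\f(x)$ has phase
\[
-\tfrac\omega2(w+h)^2+\omega(v+h^2)-\tfrac\omega2(w-h)^2=\omega v-\omega w^2 ,
\]
which does not depend on $h$. So $|A_I\f|=1$ on about half of $\Z^2$.

On the other hand, $e(-\omega x_2)f_2(x)$ has increments $O(1/N)$ in $x_2$. After a smoothing that changes $f_2$ by $o(1)$, and a band-limited cutoff to a large box, the spectrum of $f_2$ in $x_2$ lies within $N^{-3/4}$ of $\omega$. For each fixed $R$ and large $N$, the new function avoids $\MM(R,c/R^2)$ with an absolute $c>0$. Thus no minor arc estimate holds in this range.
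\end{remark}

\section{Variational $L^p$ bounds}

Let $\sigma,\gamma,\kappa$ be as in the proof of Theorem \ref{t:weyl}, and put $c_0=1-\sigma/2$. By transference, Theorem \ref{t:main} follows from the next statement.

\begin{proposition}\label{p:main}
Under the hypotheses of Theorem \ref{t:main},
\[
\|\V^\rho(A_{I_k}\f)\|_{\ell^p(\Z^m)}\lesssim\|\f\|_{\mathbf p}.
\]
\end{proposition}

We need two lemmas. The first controls the modified functions of Proposition \ref{p:freeze}.

\begin{lemma}\label{l:linear}
Let $1<p<\infty$, $\rho>2$ and $\Sigma\in\{\Sigma_{\le l},\Sigma_l\}$. Let $(\Gamma_k)$ be a finite nondecreasing sequence of powers of two, and suppose that $2^{C_p(l+1)}\le L_k\le\Gamma_k$ and $|s_k|\le\Gamma_k$. Assume that no point lies in more than $W'$ of the intervals $[L_k,2\Gamma_k]$. With $\mathfrak m_k(\beta)=e(s_k\beta)\eta_{L_k}(\beta)$, we have
\[
\Big\|\Big(\sum_k|\sT_i[\mathfrak m_k-\eta_{\Gamma_k};\Sigma]f|^2\Big)^{1/2}\Big\|_p+\big\|\V^\rho(\sT_i[\mathfrak m_k;\Sigma]f)\big\|_p\lesssim W'2^{\eps l}\|f\|_p .
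\]
\end{lemma}

\begin{proof}
Put $b_k(y)=\min\{y/L_k,\,1,\,\Gamma_k/y\}$. A dyadic interval contains at most $W'$ of the $L_k$ and at most $W'$ of the $\Gamma_k$. Hence $\sum_kb_k(y)\lesssim W'$ for every $y>0$.

The multiplier $\mathfrak d_k=\mathfrak m_k-\eta_{\Gamma_k}$ satisfies $|\mathfrak d_k(\beta)|\lesssim b_k(1/|\beta|)$. Its kernel on $\R$ is $\mathsf k_k=\varphi_{L_k}(\cdot+s_k)-\varphi_{\Gamma_k}$, and
\[
\int_{|x|\ge2|y|}|\mathsf k_k(x-y)-\mathsf k_k(x)|\,dx\lesssim b_k(|y|).
\]
Here we use smoothness when $|y|\le L_k$, and decay when $|y|\ge4\Gamma_k$. By H\"ormander's theorem, $\|\sum_k\pm\mathfrak d_k\|_{M^{2r}}\lesssim W'$ for every choice of signs. The square function bound follows from \eqref{e:IW} and Khintchine's inequality. Combining it with \eqref{e:IWvar} gives the variational bound.
\end{proof}

The second lemma says that the gain in \eqref{e:longweyl} survives a supremum over inputs of bounded variation, however many inputs there are.

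\begin{lemma}\label{l:gain}
There is $\gamma_1>0$ with the following property. Let $1\le R\le M$ and $B=A_{[M]}$. Let $(\mathbf v_k)$ be a finite sequence of tuples, and put $V_i=\V^{2m}(v_{i,k})$. Suppose that, for some $j$, every $v_{j,k}$ avoids $\MM(R,2RM^{-d_j})$. Then
\[
\Big\|\sup_k|B\mathbf v_k|\Big\|_2\lesssim R^{-\gamma_1}\prod_i\|V_i\|_{2m}.
\]
\end{lemma}

\begin{proof}
Choose integers $\Lambda_i\simeq M^{d_i}$ that are at least $M^{d_i}$ and at least $\max_{n\in[M]}|P_i(n)|$. Tile $\Z^m$ by boxes $Q=J_1\times\dots\times J_m$ with $|J_i|=\Lambda_i$, and fix one of them. Let $Q_i$ be the box obtained from $Q$ by replacing $J_i$ with its concentric triple $3J_i$. On $Q$, the operator $B$ uses its $i$-th argument only on $Q_i$. Put
\[
\zeta_{Q,i}(z)=\langle\operatorname{dist}(z_i,J_i)/\Lambda_i\rangle^{-1}\prod_{i'\ne i}\ind_{J_{i'}}(z_{i'}),\qquad
\mathcal N_Q=\prod_i\|\zeta_{Q,i}V_i\|_{2m}.
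\]
Let $K\in\N$ be a parameter.

\emph{Selection on each line.} Let $\ell$ be a line parallel to $\mathbf e_i$ that meets $Q$, and put $\omega_\ell=\sum_{z\in\ell\cap Q_i}V_i(z)^{2m}$. For a block $\mathcal B$ of consecutive indices put
\[
o_{\mathcal B}(z)=\max_{k\in\mathcal B}|v_{i,k}(z)-v_{i,\min\mathcal B}(z)| .
\]
Starting from the first index, divide the indices into successive maximal blocks satisfying
\begin{equation}\label{e:block}
\sum_{z\in\ell\cap Q_i}o_{\mathcal B}(z)^{2m}\le\omega_\ell/K .
\end{equation}
Every block except the last violates \eqref{e:block} once the next index is added to it. These extended blocks overlap only at endpoints, so the sum of their $o_{\mathcal B}(z)^{2m}$ is at most $V_i(z)^{2m}$. There are therefore at most $K$ blocks. Label them $\mathcal B(\ell,a)$, $a\in[K]$, repeating the last one if necessary.

\emph{Gluing.} On each such line $\ell$, define
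\[
w_i^a=v_{i,\min\mathcal B(\ell,a)},\qquad o_i^a=o_{\mathcal B(\ell,a)}\ind_{Q_i}.
\]
Set both functions equal to zero on the other lines parallel to $\mathbf e_i$. Then $|w_i^a|\le V_i$. Moreover $w_j^a$ avoids $\MM(R,2RM^{-d_j})$, because this condition concerns each line separately.

Let $x\in Q$, and let $k$ be any index. For each $i$, let $a_i$ label the block containing $k$ on the line $x+\Z\mathbf e_i$. The value $B\mathbf v_k(x)$ involves $v_{i,k}$ only on that line, so
\[
|B\mathbf v_k(x)-B(w_1^{a_1},\dots,w_m^{a_m})(x)|\le\sum_iB(V_1,\dots,o_i^{a_i},\dots,V_m)(x).
\]
Write $\mathcal A_ig(x)=\EE_{n\in[M]}g(x+P_i(n)\mathbf e_i)$. By H\"older's inequality, on $Q$ we have
\begin{equation}\label{e:glue}
\sup_k|B\mathbf v_k|\le\sum_{\mathbf a\in[K]^m}|B(w_1^{a_1},\dots,w_m^{a_m})|
+\sum_i\Big(\max_a\mathcal A_i[(o_i^a)^m]\prod_{i'\ne i}\mathcal A_{i'}[V_{i'}^m]\Big)^{1/m}.
\end{equation}

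\emph{The second sum.} On each line $\ell$ parallel to $\mathbf e_i$, \eqref{e:improve} and \eqref{e:block} give
\[
\Big\|\max_a\mathcal A_i[(o_i^a)^m]\Big\|_{\ell^2(\ell\cap Q)}
\le\Lambda_i^{\frac12-\frac1s}\Big(\sum_a\big\|\mathcal A_i[(o_i^a)^m]\big\|_{\ell^s(\ell)}^s\Big)^{1/s}
\lesssim K^{\frac1s-\frac12}\omega_\ell^{1/2}.
\]
Square this and sum over $\ell$. We also have $\|\mathcal A_{i'}[V_{i'}^m]\|_{\ell^2(Q)}\le\|V_{i'}\|_{\ell^{2m}(Q_{i'})}^m$. By H\"older's inequality, the second sum in \eqref{e:glue} has $\ell^2(Q)$ norm $O(K^{-\nu}\mathcal N_Q)$, where $\nu=\frac1m(\frac12-\frac1s)>0$.

\emph{The first sum.} Let $\chi=\ind_{5J_j}*\varphi_{\Lambda_j/R}$, viewed as a function of $z_j$. It has the following properties:
\begin{itemize}
\item $\widehat\chi$ is supported in $|\beta|\le RM^{-d_j}/2$;
\item $|\chi-1|\lesssim1/R$ on $3J_j$;
\item $|\chi(z_j)|\lesssim\langle\operatorname{dist}(z_j,J_j)/\Lambda_j\rangle^{-1}$.
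\end{itemize}
Replace $w_j^{a_j}$ by $\chi w_j^{a_j}$, and replace $w_i^{a_i}$ by $\ind_{Q_i}w_i^{a_i}$ for $i\ne j$. This changes $B(w_1^{a_1},\dots,w_m^{a_m})$ by $O(R^{-1}\mathcal N_Q)$ in $\ell^2(Q)$. Since $\chi w_j^{a_j}$ avoids $\MM(R,RM^{-d_j})$, inequality \eqref{e:longweyl} shows that each term of the first sum has $\ell^2(Q)$ norm $O(R^{-\gamma_0}\mathcal N_Q)$.

Altogether,
\[
\Big\|\sup_k|B\mathbf v_k|\Big\|_{\ell^2(Q)}\lesssim(K^mR^{-\gamma_0}+K^{-\nu})\,\mathcal N_Q .
\]
Since $\sum_Q\zeta_{Q,i}^{2m}\lesssim1$, H\"older's inequality gives $\sum_Q\mathcal N_Q^2\lesssim\prod_i\|V_i\|_{2m}^2$. The choice $K=\lceil R^{\gamma_0/(2m)}\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By monotone convergence we may let $k$ range over a finite initial segment. Since $D_k\ge2$, each dyadic interval contains at most $W$ of the $N_k$. Consequently
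\begin{equation}\label{e:lac}
\sum_{N_k\ge Y}N_k^{-\delta}\lesssim_\delta Y^{-\delta}\qquad(Y\ge1,\ \delta>0).
\end{equation}
For the same reason we may discard the $k$ for which $N_k$ is below any fixed constant. In particular we may assume that $D_k\le N_k^\sigma$, so that $D_k^\kappa\le N_k^{1/8}$.

Choose an admissible tuple $\mathbf q$ such that $(1/p_i)_i$ is a convex combination, with positive weights, of $(1/q_i)_i$ and $(1/2m)_i$. Put $C_0=(2m+2)/\gamma$. For a small $\alpha>0$ and $0\le l\le l_k:=\lfloor\alpha\log_2N_k\rfloor$, define
\[
L_{i,k}^l=\frac{N_k^{d_i}}{4\cdot2^{C_0l}D_k^\kappa},\qquad \Pi_{i,k}^l=\sT_i[\eta_{L_{i,k}^l};\Sigma_{\le l}].
\]
We take $\alpha$ so small, in terms of $\PP$, $\mathbf p$ and $\mathbf q$, that for all such $l$
\begin{equation}\label{e:alpha}
2^{(C_0+3m)l}\le N_k^{\sigma/2},\qquad L_{i,k}^l\ge N_k^{d_i-1/4}\ge\max\{2M_l^{d+1},2^{C(l+1)}\}.
\end{equation}
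Here $C$ is the largest of the constants in \eqref{e:IW} for the exponents $2m$, $p_i$ and $q_i$.

\medskip
\emph{Step 1: the minor arcs.} Consider the operator
\[
\f\mapsto A_{I_k}\f-A_{I_k}(\Pi_{1,k}^{l_k}f_1,\dots,\Pi_{m,k}^{l_k}f_m).
\]
By Theorem \ref{t:weyl} with $R=2^{l_k}$, and by \eqref{e:IW}, its norm is $O(2^{(\eps-\gamma)l_k})$ at the base tuple and $O(2^{\eps l_k})$ at $\mathbf q$. By interpolation its norm at $\mathbf p$ is $O(N_k^{-\delta})$ for some $\delta>0$. This is summable by \eqref{e:lac}.

\medskip
\emph{Step 2: decomposition of the major arcs.} We telescope in $l$, and then in the slot $j$. Besides the initial term $U_k^0=A_{I_k}(\Pi_{1,k}^0f_1,\dots,\Pi_{m,k}^0f_m)$, this produces, for each $1\le l\le l_k$, $2m$ terms $U_k^l=A_{I_k}\mathbf u_k$. In each of them $u_{i,k}=\Pi_{i,k}^lf_i$ for $i<j$ and $u_{i,k}=\Pi_{i,k}^{l-1}f_i$ for $i>j$. The function $u_{j,k}$ is one of
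\begin{align}
&\sT_j[\eta_{L_{j,k}^l};\Sigma_l]f_j,\label{e:arith}\\
&\sT_j[\eta_{L_{j,k}^l}-\eta_{L_{j,k}^{l-1}};\Sigma_{\le l-1}]f_j.\label{e:real}
\end{align}
Fix $l$ and one of these types, and let $k$ range over the tail $\{k:l_k\ge l\}$. We claim that, for every $\rho_0>2$,
\begin{equation}\label{e:nogain}
\|\V^{\rho_0}(U_k^l)\|_p\lesssim2^{\eps l}\|\f\|_{\mathbf p},
\end{equation}
and that the same holds at $\mathbf q$ and at the base tuple. We also claim that, for some $\delta>0$,
\begin{equation}\label{e:gain}
\Big\|\sup_k|U_k^l|\Big\|_2\lesssim2^{-\delta l}\|\f\|_* .
\end{equation}

These claims suffice. Linearize the supremum and interpolate \eqref{e:gain} with \eqref{e:nogain} at $\mathbf q$. This gives exponential decay in $l$ for $\sup_k|U_k^l|$ at $\mathbf p$. For $2<\rho_0<\rho$ we have
\[
\mathcal V^\rho(a_k)\le\mathcal V^{\rho_0}(a_k)^{\rho_0/\rho}\big(2\sup_k|a_k|\big)^{1-\rho_0/\rho}.
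\]
So \eqref{e:nogain} and H\"older's inequality give exponential decay for $\|\V^\rho(U_k^l)\|_p$. Extending a sequence on a tail by zero at most doubles its $\V^\rho$ norm, and we may sum over $l$.

\medskip
\emph{Step 3: proof of \eqref{e:nogain}.} Apply Proposition \ref{p:freeze} to $U_k^l$ with $L_i=L_{i,k}^l$. By \eqref{e:alpha} the remainders satisfy $\|\mathcal R_k\|_A\lesssim N_k^{-1/2}$, and so $\sum_k\|\mathcal R_k\|_A\lesssim2^{-l}$ by \eqref{e:lac}. Averaging over $\mathbf t=(t_k)\in\prod_kI_k$, we may write, simultaneously for all $k$,
\begin{equation}\label{e:random}
U_k^l=\EE_{\mathbf t}(B_l+\mathcal E_l)\mathbf v_k^{t_k}+\mathcal R_k\f .
\end{equation}
By Minkowski's inequality it is enough to estimate $(B_l+\mathcal E_l)\mathbf v_k^{t_k}$ for a fixed $\mathbf t$.

Let $C_\PP\ge1$ satisfy $|P_i(t)|\le C_\PP N^{d_i}$ for all $t\in[2N]$. Let $\Gamma_{i,k}$ be the least power of two that is at least $C_\PP2^{C_0l}N_k^{d_i}$. Suppose that $y\in[L_{i,k}^l,2\Gamma_{i,k}]$. Then
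\[
N_kD_k^{-\kappa}\lesssim2^{C_0l}y^{1/d_i}\qquad\text{and}\qquad N_k\gtrsim2^{-C_0l}y^{1/d_i}.
\]
Hence $[N_kD_k^{-\kappa},N_k]$ contains one of $O(l+1)$ powers of two that depend only on $y$ and $l$. By \eqref{e:overlap}, the intervals $[L_{i,k}^l,2\Gamma_{i,k}]$ have overlap $O(l+1)$. The same is true of the smaller intervals $[L_{i,k}^{l-1},2\Gamma_{i,k}]$.

Each sequence $(v_{i,k}^{t_k})_k$ is thus a sequence as in Lemma \ref{l:linear}, with $s_k=P_i(t_k)$, or a difference of two such sequences. Therefore, uniformly in $\mathbf t$,
\begin{equation}\label{e:inputs}
\|\V^{\rho_0}(v_{i,k}^{t_k})\|_{p_i}\lesssim2^{\eps l}\|f_i\|_{p_i},
\end{equation}
and likewise at the other two tuples. Now \eqref{e:nogain} follows from \eqref{e:algebra}. This also proves \eqref{e:gain} for $l=0$.

\medskip
\emph{Step 4: proof of \eqref{e:gain} for the type \eqref{e:arith}.} We use \eqref{e:random} again. The terms $\mathcal E_l$ and $\mathcal R_k$ contribute $O(2^{(\eps-1)l}\|\f\|_*)$. By \eqref{e:avoid}, Lemma \ref{l:gain} applies to $B_l\mathbf v_k^{t_k}$ with $R=2^{l-1}$. Together with \eqref{e:inputs} for $\rho_0=2m>2$, it gives the bound $O(2^{(\eps-\gamma_1)l}\|\f\|_*)$.

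\medskip
\emph{Step 5: proof of \eqref{e:gain} for the type \eqref{e:real}.} Put $S=2^{C_0(l-1)}$ and $\tau_{j,k}=u_{j,k}$. The multiplier $\eta_{L_{j,k}^l}-\eta_{L_{j,k}^{l-1}}$ vanishes for $|\beta|\le SD_k^\kappa N_k^{-d_j}$ and for $|\beta|\ge N_k^{-3/4}$. A fraction with denominator at most $S$ and a different element of $\Sigma_{\le l-1}$ are at distance at least $(2^lS)^{-1}\ge N_k^{-1/4}$. Hence
\begin{equation}\label{e:tauavoid}
\tau_{j,k}\text{ avoids }\MM(S,SD_k^\kappa N_k^{-d_j}).
\end{equation}

For $i\ne j$, let $\Sigma^i$ be the set of fractions occurring in $u_{i,k}$, and write
\[
u_{i,k}=\tau_{i,k}+\sum_{\theta\in\Sigma^i}\lambda_{i,k}^\theta,\qquad \lambda_{i,k}^\theta=\sT_i[\eta_{\Gamma_{i,k}};\{\theta\}]f_i .
\]
The square function bound in Lemma \ref{l:linear}, with $s_k=0$, gives for every $i$, including $i=j$,
\begin{equation}\label{e:tausum}
\Big(\sum_k\|\tau_{i,k}\|_{2m}^{2m}\Big)^{1/2m}\lesssim2^{\eps l}\|f_i\|_{2m}.
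\end{equation}
Let $f_i^*$ be the Hardy--Littlewood maximal function of $f_i$ in the variable $x_i$. For $n\in I_k$ we have $|P_i(n)|\le2^{-C_0l}\Gamma_{i,k}$, so
\[
|\lambda_{i,k}^\theta(x)|\lesssim f_i^*(x),\qquad
\big|\lambda_{i,k}^\theta(x+P_i(n)\mathbf e_i)-e(\theta P_i(n))\lambda_{i,k}^\theta(x)\big|\lesssim2^{-C_0l}f_i^*(x).
\]

Expand $U_k^l$ according to the set $J\ni j$ of slots that carry $\tau_{i,k}$, and according to the fractions $\theta_i$, $i\notin J$. There are $O(4^{ml})$ terms. Each is bounded pointwise by a constant times
\begin{equation}\label{e:term}
\Big(\prod_{i\notin J}f_i^*(x)\Big)\Big(|F_k(x)|+2^{-C_0l}\,\EE_{n\in I_k}\prod_{i\in J}|\tau_{i,k}(x+P_i(n)\mathbf e_i)|\Big),
\end{equation}
where
\[
F_k(x)=\EE_{n\in I_k}\,e\Big(\sum_{i\notin J}\theta_iP_i(n)\Big)\prod_{i\in J}\tau_{i,k}(x+P_i(n)\mathbf e_i).
\]
Put $q=2m/|J|$. We claim that
\begin{equation}\label{e:twisted}
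\|F_k\|_q\lesssim S^{-\gamma}\prod_{i\in J}\|\tau_{i,k}\|_{2m}.
\end{equation}

If $J=[m]$, this is Theorem \ref{t:weyl}, by \eqref{e:tauavoid}. Otherwise, fix the coordinates $x_i$ with $i\notin J$, and regard $F_k$ and the $\tau_{i,k}$ as functions of $y\in\Z^J$. Let $Z\subset\Z^{[m]\setminus J}$ be a cube with side larger than $|P_i(n)|$ for all $i$ and all $n\in I_k$. Define
\[
g_i(y,z)=\begin{cases}\tau_{i,k}(y)\ind_Z(z),&i\in J,\\ |F_k(y)|^{1/|J|}e(\theta_iz_i)\ind_{3Z}(z),&i\notin J.\end{cases}
\]
For $z\in Z$ we have $|A_{I_k}\mathbf g(y,z)|=|F_k(y)|^{q/2}$. So Theorem \ref{t:weyl} gives
\[
\|F_k\|_{\ell^q(\Z^J)}^{m/|J|}\,|Z|^{1/2}\lesssim S^{-\gamma}\,|Z|^{1/2}\,\|F_k\|_{\ell^q(\Z^J)}^{m/|J|-1}\prod_{i\in J}\|\tau_{i,k}\|_{\ell^{2m}(\Z^J)} .
\]
This is \eqref{e:twisted} on one slice. Summing over the slices with H\"older's inequality proves the claim.

Finally, bound the supremum over $k$ of the second factor in \eqref{e:term} by its $\ell^q$ norm in $k$. By \eqref{e:twisted}, H\"older's inequality in $x$ and $k$, \eqref{e:tausum} and the maximal theorem,
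\[
\Big\|\sup_k|U_k^l|\Big\|_2\lesssim4^{ml}\big(S^{-\gamma}+2^{-C_0l}\big)2^{\eps l}\|\f\|_*\lesssim2^{-l}\|\f\|_* .
\]
The last inequality follows from the choice of $C_0$. This proves \eqref{e:gain}, and with it the proposition.
\end{proof}

\section{Divergence along dense times}

This section proves Theorem \ref{t:iff}. The implication from (b) to (c) is immediate.

Assume (a). We verify \eqref{e:overlap}, ignoring finitely many $k$. Suppose that $N_kD_k^{-\kappa}\le y\le N_k$, and put $N=\lceil y\rceil$. Since $D_k^\kappa\le N_k^{1/2}$, we have $N\le N_k\le N^2$. Regularity then gives $N_k\le ND(N)^C$ for a constant $C$. It also gives $D(N')\ge D(N)^{1/C}$ for $N\le N'\le N^2$. So all such $N_k$ lie in $O(1)$ intervals of the form $[N',N'D(N')]$. Thus \eqref{e:overlap} holds, and Theorem \ref{t:main} gives (b).

It remains to show that (c) implies (a). This follows from the next proposition, on taking $T_1=\dots=T_m=T$, $f_1=\dots=f_{m-1}=1$ and $f_m=\ind_B$. Indeed, by Fatou's lemma the lower limit of these averages has integral at most $\mu(B)$.

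\begin{proposition}
Suppose that {\rm(a)} fails, and put $P=P_m$. For every aperiodic transformation $T$ of a standard probability space, there are sets $B$ of arbitrarily small measure such that
\[
\limsup_{k\to\infty}\EE_{n\in I_k}\ind_B(T^{P(n)}x)=1\quad\text{almost everywhere}.
\]
\end{proposition}

\begin{proof}
We first show that for every $K$ there are an integer $\Lambda\ge1$ and $K$ indices $k\ge K$ such that
\begin{equation}\label{e:sep}
\operatorname{diam}P(I_k)\le\Lambda,\quad\text{and the points $P(N_k+1)$ are $3\Lambda$-separated}.
\end{equation}
Note that $\operatorname{diam}P(I_k)\lesssim N_k^d/D_k$. There are two cases.

Suppose that the number of $N_k$ in $[N,2N]$ is unbounded in $N$. On such a range the diameters are $O(N^{d-1}H(N))$. Since the $I_k$ are disjoint, consecutive points $P(N_k+1)$ differ by $\gtrsim N^{d-1}H(N)$. Keeping a fixed proportion of the indices gives \eqref{e:sep}.

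Suppose instead that this number is bounded. Choose a large $N$ for which $[N,ND(N)]$ contains very many $N_k$. On this range $D_k\ge D(N)^{1/C}$. Cover it by $O(1)$ intervals $[Y,YD(N)^{1/(Cd)}]$, and take one that contains very many $N_k$. For these indices the diameters are $O(Y^d)$. A sufficiently lacunary subfamily then satisfies \eqref{e:sep}.

Given \eqref{e:sep}, define subsets of $\Z$ by
\[
E=[-2\Lambda,2\Lambda],\qquad F=\bigcup_k\big(-P(N_k+1)+[-\Lambda,\Lambda]\big),
\]
where $k$ runs over the $K$ chosen indices. Then $|F|\ge K|E|/2$, and each $x\in F$ satisfies $x+P(I_k)\subseteq E$ for one of these $k$.

Let $\Omega\subseteq\Z$ contain each integer independently with probability $\sqrt K/|F|$. Almost surely $\Omega+E$ has density at most $2K^{-1/2}$, and $\Omega+F$ has density at least $1-e^{-\sqrt K}$. Copy a long segment of $\Omega+E$ onto a Rokhlin tower of nearly full measure. This gives a set $B_K$ with $\mu(B_K)\le3K^{-1/2}$ and the following property. Outside a set of measure $2e^{-\sqrt K}$, every $x$ has an index $k\ge K$ such that $T^{P(n)}x\in B_K$ for all $n\in I_k$.

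Take $B=\bigcup_{j\ge j_0}B_{4^j}$ with $j_0$ large, and apply the Borel--Cantelli lemma.
\end{proof}

\end{document}
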